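\documentclass[leqno]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\forg}{forg}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fil}{fil}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Lat}{Lat}
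\DeclareMathOperator{\diag}{diag}
\newcommand{\Rep}{\mathop{\mathtt{Rep}}\nolimits^\circ}
\newcommand{\Fil}{\mathop{\mathtt{Fil}}\nolimits}
\newcommand{\Gr}{\mathop{\mathtt{Gr}}\nolimits}
\newcommand{\UAut}{\mathop{\underline{\mathrm{Aut}}}\nolimits}
\newcommand{\UIsom}{\mathop{\underline{\mathrm{Isom}}}\nolimits}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\Fn}{\mathfrak{n}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\let\phi\varphi

\begin{document}
\title{A splitting criterion for filtered fiber functors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for a filtered fiber functor on the dualizable representations of an affine group scheme to be splittable, with no assumption of smoothness, flatness or enough dualizable representations. We also construct a smooth affine group scheme over affine three-space with a filtered fiber functor which is not splittable, even fpqc-locally.
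\end{abstract}

\section{Introduction}

This article studies when a filtered fiber functor over a general base can be split. We fix a ring $R$, an affine group scheme $G$ over $R$ and a totally ordered abelian group $\Gamma$. We write $\Rep G$ for the category of representations of $G$ on finitely generated projective $R$-modules. A filtered fiber functor over an $R$-algebra $A$ is an exact $R$-linear tensor functor
\[
\phi\colon \Rep G\to \Fil(A)
\]
with values in $\Gamma$-filtered $A$-modules. It is called splittable if its filtrations are induced by gradings which are functorial and compatible with tensor products.

Ziegler \cite{Zie24} proved that $\phi$ is splittable under two hypotheses: $G$ is smooth, and $G$ has enough dualizable representations, i.e.\ every representation is a quotient of a direct sum of objects of $\Rep G$. We replace both by a condition on $\phi$. Consider the two fiber functors
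\[
\omega=\forg\circ\phi \qquad\text{and}\qquad \omega'=\forg\circ\gr\circ\phi .
\]
A splitting gives a tensor isomorphism $\omega'\cong\omega$. Our main result is that conversely any tensor isomorphism, even one which ignores the filtrations, forces a splitting to exist.

\begin{theorem}[see Theorem \ref{Criterion}]\label{IntroA}
Let $G$ be any affine group scheme over $R$ and $\phi$ a filtered fiber functor over $A$.
\begin{enumerate}[(i)]
\item If $\UAut^\otimes(\omega')$ is finitely presented over $A$, then $\phi$ is splittable if and only if $\omega$ and $\omega'$ are isomorphic \'etale-locally on $\Spec A$. For a $\BQ$-algebra $A$, it suffices that they be isomorphic fpqc-locally.
\item If $A$ is noetherian, then $\phi$ is splittable fpqc-locally if and only if $\omega$ and $\omega'$ are isomorphic fpqc-locally.
\end{enumerate}
\end{theorem}

In fact $\Rep G$ may be replaced by any rigid tensor category, and $\phi$ need not be exact. The finiteness condition in (i) cannot be omitted (Example \ref{InfiniteType}). Under Ziegler's hypotheses $\omega$ and $\omega'$ come from torsors under a smooth group, so (i) contains his theorem.

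For smooth $G$ it is natural to hope that the hypothesis on representations can simply be deleted. We show that only the associated graded functor needs to be controlled, but that the unconditional statement is false.

\begin{theorem}[see Theorem \ref{Smooth}]\label{IntroB}
Let $G$ be smooth. If $\gr\circ\phi$ comes from a $G$-torsor together with a cocharacter of its automorphism group, then $\phi$ is splittable.
\end{theorem}

\begin{theorem}[see Theorem \ref{Counter}]\label{IntroC}
Let $k\neq\BF_2$ be a field and $\Gamma\neq0$. There exist a smooth affine group scheme $G$ over $R=k[x,y,z]$ and a filtered fiber functor on $\Rep G$ over the field $R/(x,y,z)$ which is not splittable over any non-zero $k$-algebra.
\end{theorem}

Three is the smallest dimension of a regular ring over which this can happen (Remark \ref{DimTwo}). Our group has some disconnected fibers, and we do not decide whether an example with connected fibers exists over a regular ring.

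When $R$ is a field, splittings were constructed by Deligne in many cases \cite[IV.2.4]{Saa} and fpqc-locally in general by Ziegler \cite{Zie15}; see \cite{Ans} for other index groups. Cornut \cite{Cor} treated many reductive group schemes. Wedhorn \cite{Wed} proved that for smooth quasi-affine $G$ every $G$-torsor on $[\mathbb{A}^1/\mathbb{G}_m]$ over an affine base comes from $B\mathbb{G}_m$. He needs enough dualizable representations to identify such torsors with filtered fiber functors, and Theorem \ref{IntroC} shows that this identification fails in general. Theorem \ref{IntroA} is a tensor analogue of Miyata's theorem \cite{Miy} that a short exact sequence of finite modules over a noetherian ring splits if its middle term is isomorphic to the direct sum of the outer ones; compare also \cite{Gus}.

We deduce Theorem \ref{IntroA} from a statement about orbits of general linear groups over a ring. Over perfect fields, such a statement is due to Bate, Martin, R\"ohrle and Tange \cite[Theorem 3.3]{BMRT}. We apply their big cell argument to the Greenberg realization of a finite ring and then pass to arbitrary rings by approximation. Theorem \ref{IntroB} is proved by twisting the formal group of $G$. The group in Theorem \ref{IntroC} is a N\'eron blowup of $\SL_2\times\SL_2$. Its center is modeled on Raynaud's closed \'etale subgroup of $\mathbb{G}_a^2$ over the plane \cite[Lemme X.14]{Ray}.

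\section{Preliminaries}

\subsection{Filtered Modules}

We use the conventions of \cite{Zie24}. Tensor categories are symmetric monoidal, and filtrations are increasing, exhaustive and separated. We write $\Gr(A)$ for the category of $\Gamma$-graded $A$-modules, $\fil\colon\Gr(A)\to\Fil(A)$ and $\gr\colon \Fil(A)\to\Gr(A)$ for the usual tensor functors, and $\forg$ for the forgetful functors. The degree $\gamma$ part of a graded module $N$ is $N^\gamma$.

\begin{lemma}\label{Dualizable}
Every dualizable object $M$ of $\Fil(A)$ is isomorphic to $\fil(N)$ for a finitely generated projective graded module $N$.
\end{lemma}
\begin{proof}
The coevaluation is a finite sum $\sum m_i\otimes m_i^\vee$ with $m_i\in F^{\leq\gamma_i}M$ and $m_i^\vee\in F^{\leq-\gamma_i}M^\vee$. Hence $M$ is the image of an idempotent $e$ on $\fil(N')$, where $N'$ is free on generators of degrees $\gamma_i$. Put $e_0=\gr(e)$. Then $ee_0+(1-e)(1-e_0)$ is a filtered automorphism which conjugates $e_0$ into $e$.
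\end{proof}

For $\Gamma=\BZ$ we will use the Rees construction. Give $s$ degree $1$ and let $E$ be a finitely generated projective graded $A[s]$-module. Filter $E/(s-1)E$ by the images of the $E^j$. This defines a tensor functor to $\Fil(A)$, and $\gr(E/(s-1)E)=E/sE$.

\subsection{Tensor Functors}

Let $\CT$ be a small rigid tensor category and $\phi\colon\CT\to\Fil(A)$ a tensor functor. Define $\omega$ and $\omega'$ as in the introduction. A \emph{splitting} of $\phi$ is a tensor functor $\CT\to\Gr(A)$ whose composition with $\fil$ is $\phi$. Equivalently, it is a tensor isomorphism $\omega'\to\omega$ which respects the filtrations and induces the identity on associated graded modules. A splitting is isomorphic to $\gr\circ\phi$, so it is exact and $R$-linear if $\phi$ is a filtered fiber functor.

If $G$ is flat, twisting by a $G$-torsor $E$ over $A$ gives a fiber functor $\omega_E$ on $\Rep G$, on which $\UAut(E)$ acts. Let $D^\Gamma$ be the diagonalizable group with character group $\Gamma$. A homomorphism $\chi\colon D^\Gamma_A\to\UAut(E)$, which we call a cocharacter, makes $\omega_E$ into a graded fiber functor $\omega_{E,\chi}$. If $G$ also has enough dualizable representations, then $E\mapsto\omega_E$ is an equivalence between $G$-torsors and fiber functors \cite[Theorem A]{Ton}. In that case every graded fiber functor has the form $\omega_{E,\chi}$.

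\section{Limits Inside an Orbit}\label{Orbits}

Let $V_1,\dots,V_r$ be finitely generated projective $\Gamma$-graded $A$-modules and $\CG=\prod_j\GL(V_j)$. Let $U\subset\CG$ be the subgroup of those $g$ for which $g-1$ strictly lowers degrees. Let $W$ be a finite direct sum of tensor products of the $V_j$ and their duals. We fix $w\in W^{\leq0}$ and denote its components by $w_\gamma\in W^\gamma$.

\begin{theorem}\label{Orbit}
Suppose that $w\in\CG(A')w_0$ for a faithfully flat $A$-algebra $A'$. If $A'$ is \'etale over $A$, or if $A$ is a $\BQ$-algebra, then $w\in U(A)w_0$.
\end{theorem}

The degrees of the $V_j$ generate a lattice $\Gamma_0\subset\Gamma$. A finite set of positive elements of $\Gamma_0$ does not have $0$ in its convex hull. So some homomorphism $\Gamma_0\to\BZ$ preserves the signs of all degrees occurring in $W$ and in the $\End(V_j)$. Regrading along it changes neither $U$ nor $w_0$. We therefore assume $\Gamma=\BZ$ in this section.

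\begin{construction}\label{Leading}
Let $B$ be an $A$-algebra and $a\in B$. For $v\in W_B^{\leq0}$ and $u\in U(B)$ put
\[
a\cdot v=\sum_{i\geq0}a^iv_{-i},\qquad a\cdot u=1+\sum_{i>0}a^iu_{-i}.
\]
If $a$ is a unit, these are $\lambda(a)v$ and $\lambda(a)u\lambda(a)^{-1}$, where $\lambda(a)\in\CG(B)$ acts in degree $i$ by $a^{-i}$. Hence $a\cdot(uv)=(a\cdot u)(a\cdot v)$ holds for an indeterminate $a$, and so for every $a$. For $i\geq1$ let
\[
U_i(B)=\{u\in U(B)\mid uw_0\in w_0+W_B^{\leq-i}\},\qquad \delta_i(u)=(uw_0)_{-i}.
\]
Then $U_1=U$, and $\delta_i\colon U_i(B)\to W_B^{-i}$ is a homomorphism with kernel $U_{i+1}(B)$. The group $U_i(B)$ is stable under $u\mapsto a\cdot u$, and $\delta_i(a\cdot u)=a^i\delta_i(u)$.

If $w\in w_0+W^{\leq-i}$ and $w_{-i}=\delta_i(u)$ with $u\in U_i(A)$, then $u^{-1}w\in w_0+W^{\leq-i-1}$. Thus, under any hypothesis on $w$ which is invariant under $U(A)$, the conclusion $w\in U(A)w_0$ follows by induction from the implication
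\begin{equation}\label{Step}
w\in w_0+W^{\leq-i}\ \Longrightarrow\ w_{-i}\in\delta_i(U_i(A)).
\end{equation}
\end{construction}

\subsubsection*{The case of a finite ring}

\begin{proposition}\label{Finite}
Theorem \ref{Orbit} holds if $A$ is finite and $A'$ is \'etale over $A$.
\end{proposition}
\begin{proof}
We may assume that $A$ is local with residue field $\BF_q$. Let $\bar A$ be its strict henselization, obtained by base change along the map of Witt rings induced by $\BF_q\subset\bar\BF_q$. As $A'$ maps to $\bar A$, we have $w\in\CG(\bar A)w_0$.

By Greenberg's construction \cite[\S1]{Gre} (see also \cite{BGA}), $A$ and $\bar A$ are the $\BF_q$-points and the $\bar\BF_q$-points of a ring scheme over $\BF_q$. Its underlying scheme is an affine space, and $\bar A^\times$ is open in it. So $\CG(\bar A)$ and $U(\bar A)$ are linear algebraic groups defined over $\BF_q$, which act algebraically on the affine space $W_{\bar A}$.

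Let $\Omega\subset\CG(\bar A)$ be the set of those $g$ for which all the maps $V_j^{\geq i}\to V_j/V_j^{<i}$ induced by $g$ are invertible. This is an open neighborhood of $1$, stable under conjugation by $\lambda(a)$. By Gaussian elimination, its elements are products $up$, where $u\in U(\bar A)$ and $p$ preserves all $V_j^{\geq i}$.

Let $O=\CG(\bar A)w_0$. Orbit maps of algebraic groups are open, so $\Omega w_0=O\cap O'$ for an open subset $O'\subset W_{\bar A}$. The morphism $a\mapsto a\cdot w$ from $\bar A$ to $W_{\bar A}$ sends $0$ to $w_0\in O'$ and sends $\bar A^\times$ into $O$. Since $\bar A$ is an irreducible variety, $\lambda(a)w\in\Omega w_0$ for some unit $a$. As $\lambda(a)$ fixes $w_0$, we get $w\in\Omega w_0$, say $w=upw_0$. Now $u^{-1}w=pw_0$ lies both in $w_0+W_{\bar A}^{<0}$ and in $W_{\bar A}^{\geq0}$. Hence $w=uw_0$.

The stabilizer $N$ of $w_0$ in $U(\bar A)$ is connected, because $a\mapsto a\cdot n$ joins $1$ to any $n\in N$ inside $N$. It is stable under the Frobenius $\Fr$ and contains $u^{-1}\Fr(u)$. By Lang's theorem $u^{-1}\Fr(u)=n\Fr(n)^{-1}$ for some $n\in N$. Then $un\in U(A)$ and $unw_0=w$.
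\end{proof}

\subsubsection*{Approximation}

Now let $A$ be finitely generated over $\BZ$. Let $A_i\subset A$ be the subring generated by all $i$-th powers. It is noetherian and $A$ is finite over it, since $A$ is already finite over the subring generated by the $i$-th powers of finitely many generators. By Construction \ref{Leading}, the group $M_i=\delta_i(U_i(A))$ is an $A_i$-submodule of the finite $A_i$-module $W^{-i}$.

\begin{lemma}\label{Approx}
Let $I\subset A$ be an ideal and $i,n\geq1$. There exists $n'\geq n$ such that the image of $U_i(A/I^{n'})$ in $U_i(A/I^n)$ is contained in the image of $U_i(A)$.
\end{lemma}
\begin{proof}
For $i=1$ the map $U(A)\to U(A/I^n)$ is surjective. Assume the claim for $i$ and all $n$, and fix $n$.

Let $C$ be the kernel of $U_i(A)\to U_i(A/I^n)$, and let $J\subset A_i$ be the ideal generated by the $a^i$ with $a\in I^n$. For such $a$ and $u\in U_i(A)$ we have $a\cdot u\in C$. Therefore $JM_i\subset\delta_i(C)$. By the Artin--Rees lemma, $M_i\cap J^cW^{-i}\subset JM_i$ for some $c$. Since $JA$ contains a power of $I$, we find $m\geq n$ with
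\[
M_i\cap I^mW^{-i}\subset\delta_i(C).
\]
Choose $n'\geq m$ as in the claim for $(i,m)$. Given $u\in U_{i+1}(A/I^{n'})$, there is $\tilde u\in U_i(A)$ congruent to $u$ modulo $I^m$. Then $\delta_i(\tilde u)\in M_i\cap I^mW^{-i}$, so $\delta_i(\tilde u)=\delta_i(u')$ for some $u'\in C$. The element $\tilde uu'^{-1}$ lies in $U_{i+1}(A)$ and is congruent to $u$ modulo $I^n$.
\end{proof}

\begin{proposition}\label{LocalGlobal}
Let $A$ be finitely generated over $\BZ$. If $w\in U(A/I)w_0$ for every ideal $I$ of finite index, then $w\in U(A)w_0$.
\end{proposition}
\begin{proof}
We check \eqref{Step}. Let $\Fn\subset A_i$ be a maximal ideal, $c\geq1$ and $I=\Fn^cA$. Every power $I^{n'}$ has finite index, so $w=uw_0$ for some $u\in U(A/I^{n'})$. Necessarily $u\in U_i(A/I^{n'})$ and $\delta_i(u)=w_{-i}$. Lemma \ref{Approx} with $n=1$ gives $w_{-i}\in M_i+IW^{-i}$. So the class of $w_{-i}$ in the finite $A_i$-module $Q=W^{-i}/M_i$ lies in $\Fn^cQ$ for all $\Fn$ and $c$. By Krull's intersection theorem it vanishes.
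\end{proof}

\begin{proof}[Proof of Theorem \ref{Orbit}]
Let $A'$ be \'etale over $A$. All the data descend to a finitely generated subring of $A$, and there Propositions \ref{Finite} and \ref{LocalGlobal} apply.

Let $A$ be a $\BQ$-algebra and $A'$ faithfully flat. The case just proved, applied over $A'$, gives $w\in U(A')w_0$. For any $A$-algebra $B$, an element $\exp(\xi)\in U(B)$ lies in $U_i(B)$ if and only if $\xi w_0\in W_B^{\leq-i}$, and then $\delta_i(\exp\xi)=\xi_{-i}w_0$. Hence $\delta_i(U_i(B))$ is the image of the base change to $B$ of the linear map $\Lie(U)^{-i}\to W^{-i}$, $\xi\mapsto\xi w_0$. So \eqref{Step} descends from $A'$ to $A$.
\end{proof}

\section{Splittings}

We now prove our main theorem.

\begin{theorem}\label{Criterion}
Let $\CT$ be a small rigid tensor category and $\phi\colon\CT\to\Fil(A)$ a tensor functor.
\begin{enumerate}[(i)]
\item Assume that $\UAut^\otimes(\omega')$ is finitely presented over $A$. Then the following are equivalent:
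\begin{enumerate}[(a)]
\item $\phi$ is splittable.
\item $\omega$ and $\omega'$ are isomorphic tensor functors.
\item $\omega$ and $\omega'$ become isomorphic over a faithfully flat \'etale $A$-algebra.
\end{enumerate}
If $A$ is a $\BQ$-algebra, the word ``\'etale'' may be omitted.
\item Assume that $A$ is noetherian. Then $\phi$ is splittable over some faithfully flat $A$-algebra if and only if $\omega$ and $\omega'$ are isomorphic over some faithfully flat $A$-algebra.
\end{enumerate}
\end{theorem}

\begin{construction}
Using Lemma \ref{Dualizable}, we split each $\phi(X)$ separately. This identifies $\omega(X)$ and $\omega'(X)$ with one graded module $V_X$. Let $U_X\subset\GL(V_X)$ be the group of those $g$ for which $g-1$ strictly lowers degrees. By a \emph{relation} we mean objects $X_1,\dots,X_m,Y_1,\dots,Y_n$, with $m,n\geq0$, together with a morphism $f\colon\bigotimes X_a\to\bigotimes Y_b$. Then $\omega(f)$ is an element of degree $\leq0$ of $\Hom(\bigotimes V_{X_a},\bigotimes V_{Y_b})$, and $\omega'(f)$ is its component of degree $0$.

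Let $j$ run through the directed set of pairs consisting of a finite set of objects and a finite set of relations among them. Each $j$ gives data $\CG_j$, $U_j$, $W_j$ and $w_j=(\omega(f))_f$ as in Section \ref{Orbits}. Let $H_j\subset\CG_j$ be the stabilizer of $w_{j,0}$, and let $I_j\subset\CG_j$ be the closed subscheme defined by $gw_{j,0}=w_j$. These are finitely presented affine schemes, and
\[
H=\UAut^\otimes(\omega')=\varprojlim H_j,\qquad I=\UIsom^\otimes(\omega',\omega)=\varprojlim I_j .
\]
The splittings of $\phi$ are the points $g=(g_X)_X$ of $I$ with $g_X\in U_X$ for all $X$.
\end{construction}

\begin{proof}[Proof of Theorem \ref{Criterion}]
(i) Clearly (a) implies (b) and (b) implies (c). Assume (c), or its variant for $\BQ$-algebras. Theorem \ref{Orbit} gives a point $u_j\in(I_j\cap U_j)(A)$ for every $j$. These points need not be compatible.

Choose a finite set $\Sigma$ of objects such that $H\to\CG_\Sigma=\prod_{X\in\Sigma}\GL(V_X)$ is a closed immersion. By descent $I$ is finitely presented. So for large $j$ the projection $I\to I_j$ has a retraction $\rho\colon I_j\to I$. After enlarging $j$ we may assume that $\rho$ commutes with the projections to $\CG_\Sigma$, since it does so after composition with $I\to I_j$. Then $g=\rho(u_j)\in I(A)$ satisfies $g_X\in U_X(A)$ for $X\in\Sigma$.

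We claim that $g_Y\in U_Y(A)$ for every object $Y$. By the choice of $\Sigma$, there is a morphism of schemes $\Phi\colon\CG_\Sigma\to\End(V_Y)$ such that $h_Y=\Phi((h_X)_{X\in\Sigma})$ for all points $h$ of $H$. This identity already holds on $H_j$ for some large $j$. The point $h=u_j^{-1}g\in H_j(A)$ has $h_X\in U_X(A)$ for $X\in\Sigma$. Let $\chi\in H_j(A[\Gamma])$ act in degree $\gamma$ by the basis element $[-\gamma]$. For any object $X$ in $j$, the condition $h_X\in U_X(A)$ says that $(\chi h\chi^{-1})_X$ is defined over $A[\Gamma^{\geq0}]$ and is congruent to $1$ modulo the ideal spanned by $\Gamma^{>0}$. Since $\Phi(1)=1$, this property passes from $\Sigma$ to $Y$. Hence $h_Y$ and $g_Y$ lie in $U_Y(A)$, and $g$ is a splitting.

(ii) Suppose that $\omega$ and $\omega'$ are isomorphic over the faithfully flat algebra $A'$. Theorem \ref{Orbit}, applied over $A'$, gives points $u_j\in(I_j\cap U_j)(A')$. The families $(u_{j'})_{j'\geq j}$ define compatible points of all $I_j\cap U_j$ with values in
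\[
A''=\varinjlim_j\prod_{j'\geq j}A' .
\]
So $\phi$ is splittable over $A''$. As $A$ is noetherian, products of flat modules are flat, and $A''$ is flat. A proper ideal of $A$ generates a proper ideal in each of the products, and hence in $A''$. So $A''$ is faithfully flat. The converse is clear.
\end{proof}

\begin{corollary}\label{Torsors}
Let $G$ be flat and finitely presented with enough dualizable representations. A filtered fiber functor over $A$ is splittable if and only if the $G$-torsors corresponding to $\omega$ and $\omega'$ are isomorphic. If $G$ is smooth, this always holds.
\end{corollary}
\begin{proof}
The group $\UAut^\otimes(\omega')$ is an inner form of $G_A$, so Theorem \ref{Criterion}(i) applies. Torsors under a smooth group are \'etale-locally trivial.
\end{proof}

In positive characteristic, ``\'etale'' cannot be weakened to ``fppf'' in (c), by the example of Saavedra Rivano \cite[IV.2.2.3.1]{Saa} over imperfect fields. The finiteness assumption is also needed, even for the implication from (b) to (a):

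\begin{example}\label{InfiniteType}
Let $R=A=\Gamma=\BZ$. Let $G$ be the flat group scheme obtained from $\SL_2$ by adjoining $c/2^n$ for all $n$ to its coordinate ring, where $c$ is the lower left entry. Let $\phi_0$ be the filtration on the forgetful functor defined by the cocharacter $\diag(s,s^{-1})$. Its first step on the standard representation is $\BZ e_2$. Put
\[
g_1=\mat{1/3}{1}{0}{3}\in G(\BZ[1/3]),\qquad g_2=\mat{0}{1}{-1}{3}\in G(\BZ[1/2]).
\]
Since $g_2^{-1}g_1$ is lower triangular unipotent, $g_1\phi_0$ and $g_2\phi_0$ glue to a filtered fiber functor $\phi$ over $\BZ$ with $\gr\circ\phi\cong\gr\circ\phi_0$. In particular $\omega'\cong\omega$. A splitting of $\phi$ would give an idempotent on $\BZ^2$ with kernel $\BZ(e_1+3e_2)$ which preserves all the subrepresentations $\BZ e_1\oplus2^n\BZ e_2$. It would preserve their intersection $\BZ e_1$, which would then be its image. This is impossible, as $e_1$ and $e_1+3e_2$ do not generate $\BZ^2$.
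\end{example}

\section{Smooth Group Schemes}

In this section we assume nothing about the supply of dualizable representations or about $\UAut^\otimes(\omega')$.

\begin{theorem}\label{Smooth}
Let $G$ be smooth and affine over $R$ and let $\phi$ be a filtered fiber functor over $A$. If $\gr\circ\phi\cong\omega_{E,\chi}$ for a $G$-torsor $E$ and a cocharacter $\chi$ of $\UAut(E)$, then $\phi$ is splittable.
\end{theorem}

Put $G'=\UAut(E)$. As $G'$ is of finite type, $\chi$ factors through a torus $T=D^{\Gamma_0}_A$ with $\Gamma_0\subset\Gamma$ finitely generated. It grades $\Fg=\Lie(G')$ through the adjoint action. We write $\hat T$ and $\hat G'$ for the formal completions along the identity, viewed as functors on $A$-algebras $B$, and $\Nil(B)$ for the nilradical.

\begin{lemma}\label{Vanishing}
Let $\hat T$ act on a finitely generated projective $A$-module $M$ through a character $\gamma\neq0$. Then the Hochschild cohomology $H^n(\hat T,M)$ vanishes for all $n\geq0$.
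\end{lemma}
\begin{proof}
Choose $\mu\colon\mathbb{G}_m\to T$ with $m=\langle\gamma,\mu\rangle>0$ and let $B=A[s]/(s^{m+1})$. As $B$ is finite free over $A$, we have $H^n(\hat T_B,M_B)=H^n(\hat T,M)\otimes_AB$. The central element $\mu(1+s)\in\hat T(B)$ acts trivially on cohomology. So this module is killed by $(1+s)^m-1$. Comparing coefficients of $s^m$ gives the claim.
\end{proof}

\begin{construction}
Let $\Fm\subset\CO(G)$ be the augmentation ideal. By smoothness, $O_n=\CO(G)/\Fm^{n+1}$ with the conjugation action is an object of $\Rep G$. The multiplications, units, counits and antipodes of the $O_n$ are morphisms in $\Rep G$. So are the comultiplications $O_{m+n}\to O_m\otimes O_n$ and the coactions $V\to V\otimes O_n$. We apply $\phi$ to all of them. Then
\[
\CD(B)=\varinjlim_n\Hom_A(\omega(O_n),B)
\]
is a filtered algebra under convolution, and it acts on $\phi_B$. Here $\CD^{\leq\alpha}(B)$ consists of the maps which kill $F^{<-\alpha}$. By the assumption on $\gr\circ\phi$, the associated graded algebra is the algebra of distributions of $G'_B$, with its usual action on $\omega_E$.

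Let $\hat P(B)$ be the group of ring homomorphisms in $\CD^{\leq0}(B)$. It acts on $\phi_B$ by tensor automorphisms. Taking the part of degree $0$ gives a homomorphism $\gr\colon\hat P\to\hat L$, where $\hat L\subset\hat G'$ is the centralizer of $\chi$. For $\alpha<0$ we have the normal subgroups $\hat U_{\leq\alpha}=\hat P\cap(1+\CD^{\leq\alpha})$. As in \cite{Zie24}, the degree $\alpha$ part of $u-1$ is a derivation, and this defines a homomorphism
\[
\ell_\alpha\colon\hat U_{\leq\alpha}(B)\to\Fg^\alpha\otimes B\qquad\text{with}\qquad \ell_\alpha(pup^{-1})=\Ad(\gr p)\,\ell_\alpha(u).
\]

We introduce coordinates. Since $\phi$ is exact, Lemma \ref{Dualizable} lets us choose compatible filtered sections of the maps $\phi(\Fm/\Fm^{n+1})\to\phi(\Fm/\Fm^2)$. They induce homomorphisms of filtered algebras from the truncated symmetric algebras $\Sym^{\leq n}\phi(\Fm/\Fm^2)$ to $\phi(O_n)$. These are isomorphisms, because they are so on associated graded modules by the smoothness of $G'$. After splitting $\phi(\Fm/\Fm^2)$, we obtain identifications of pointed functors
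\begin{equation}\label{Coordinates}
\hat P(B)=\Fg^{\leq0}\otimes\Nil(B),\qquad \hat L(B)=\Fg^0\otimes\Nil(B),\qquad\hat U_{\leq\alpha}(B)=\Fg^{\leq\alpha}\otimes\Nil(B),
\end{equation}
under which $\gr$ and $\ell_\alpha$ are the projections.
\end{construction}

\begin{proof}[Proof of Theorem \ref{Smooth}]
By \eqref{Coordinates}, the homomorphism $\chi\colon\hat T\to\hat L$ lifts to a morphism of pointed functors $\theta\colon\hat T\to\hat P$. We correct $\theta$ to a homomorphism by descending induction over the finitely many negative degrees $\alpha$ of $\Fg$. Suppose that $\theta(t)\theta(t')\theta(tt')^{-1}$ always lies in $\hat U_{\leq\alpha}$. Its image $c(t,t')$ under $\ell_\alpha$ is a $2$-cocycle with values in $\Fg^\alpha$, on which $\hat T$ acts through $\alpha$. By Lemma \ref{Vanishing} we have $c=\partial b$. Since $b(1)=c(1,1)=0$, the cochain $b$ takes values in $\Fg^\alpha\otimes\Nil(B)$. Multiply $\theta(t)$ on the left by the point of $\hat U_{\leq\alpha}$ with coordinates $-b(t)$. The new $\theta$ has $c=0$, which completes the induction step.

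Thus $\hat T$ acts on $\phi$ by tensor automorphisms, and it acts on $\gr^\gamma\phi(V)$ through $\gamma$. Apply Lemma \ref{Vanishing} with $n=0,1$ to the modules $\Hom(\gr^\gamma\phi(V),\gr^{\gamma'}\phi(V))$ for $\gamma\neq\gamma'$. It shows that $\omega(V)$ is the direct sum of its eigenspaces for $\hat T$, and that this grading splits the filtration. The eigenspaces are functorial and compatible with tensor products.
\end{proof}

\section{A Functor Which Does Not Split}

Let $k\neq\BF_2$ be a field and $R=k[x,y,z]$.

\begin{theorem}\label{Counter}
Assume $\Gamma\neq0$. There is a smooth affine group scheme $G$ over $R$ with generic fiber $\SL_2\times\SL_2$ which admits the following:
\begin{enumerate}[(i)]
\item A filtered fiber functor over $R/(x,y,z)=k$ which is not splittable fpqc-locally.
\item A filtered fiber functor over $R/(x^7,y,z)$ which is not splittable fpqc-locally and whose underlying fiber functor is the forgetful one.
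\end{enumerate}
\end{theorem}

We will show that in both cases $\omega$ and $\omega'$ are not fpqc-locally isomorphic. Composing with an order embedding $\BZ\to\Gamma$, we may therefore assume $\Gamma=\BZ$.

\subsection{The Group}

Let $K=\SL_2\times\SL_2$ over $k$ and $\lambda(s)=\diag(s,s^{-1})$. The matrix $\sigma=\mat{0}{-1}{1}{-1}$ has order $3$. We also write $\sigma$ for $(\sigma,\sigma)\in K(k)$, and $\lambda_1$ for $(\lambda,1)$. Put
\[
t=\bigl(\lambda(x^3y^{-4}),\lambda(x^{-4}y^3)\bigr),\qquad h=t\sigma t^{-1}\in K(k[x^{\pm1},y^{\pm1}]).
\]
For both $h$ and $h^2$, the product of the upper right entries of the two components is $(xy)^{-2}$. So both define closed immersions of $\{xy\neq0\}$ into $K_{k[x,y]}$. The diagonal entries show that their images are disjoint from each other and from the unit section. The union of these three closed subschemes is a closed subgroup scheme $H\subset K_{k[x,y]}$ which is \'etale over $k[x,y]=R/(z)$.

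Let $G$ be the N\'eron blowup of $K_R$ in $H$ along $z=0$. By \cite[Introduction, Theorem]{MRR}, this is a smooth affine group scheme over $R$ which agrees with $K$ over $R[1/z]$. For every $R$-algebra $B$ without $z$-torsion,
\[
G(B)=\{g\in K(B)\mid g \bmod z\in H(B/zB)\}.
\]

\subsection{A Degree Bound}

The degree of an element of $k[\SL_2]$ is the least degree of a polynomial in the matrix entries which represents it. Groups act on functions by right translation, and weights refer to the diagonal torus. We let $\SL_2$ act on binary forms in a row vector $r=(r_1,r_2)$ in the same way. So $r_1^ir_2^j$ has weight $i-j$, and $\sigma$ permutes $r_1\mapsto r_2\mapsto r_3\mapsto r_1$, where $r_3=-r_1-r_2$.

\begin{lemma}\label{TopForm}
Let $M$ be a $k$-vector space and $P\in k[\SL_2]\otimes M$ a non-zero element of degree $n$. There is an equivariant linear map $\pi$ from functions of degree $\leq n$ to binary forms of degree $n$ such that $(\pi\otimes1)P\neq0$.
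\end{lemma}
\begin{proof}
Take a representing polynomial of degree $\leq n$ and evaluate its degree $n$ part on the matrix $(c_ir_j)$. The kernel of this evaluation is generated by $\det$. Hence the result does not depend on the representative. It is non-zero for $P$, since otherwise the degree of $P$ could be lowered. Let $\pi$ be the coefficient of a suitable monomial in $c_1,c_2$.
\end{proof}

Call $f\in k[K][x,y]$ \emph{admissible} if $f(gh)$ and $f(gh^2)$ also lie in $k[K][x,y]$. We can write $f$ uniquely as
\[
f(g)=\sum_{\alpha,\beta\in\BZ}x^\alpha y^\beta P_{\alpha\beta}(gt),\qquad P_{\alpha\beta}\in k[K].
\]
A component of $P_{\alpha\beta}$ of weight $(\nu_1,\nu_2)$ occurs in $f$ multiplied by the monomial
\begin{equation}\label{Monomial}
x^{\alpha+3\nu_1-4\nu_2}\,y^{\beta-4\nu_1+3\nu_2}.
\end{equation}

\begin{proposition}\label{Bound}
Let $f$ be admissible. If $P_{\alpha\beta}\neq0$ has degree $n$ with respect to the first factor of $K$, then $3\alpha+4\beta\geq25\lceil n/3\rceil$.
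\end{proposition}
\begin{proof}
Put $P=P_{\alpha\beta}$. We have $f(gh^j)=\sum x^\alpha y^\beta(\sigma^jP_{\alpha\beta})(gt)$. There is no cancellation, since a weight and the monomial \eqref{Monomial} together determine $(\alpha,\beta)$. Thus every weight $(\nu_1,\nu_2)$ of $P$, $\sigma P$ or $\sigma^2P$ satisfies
\begin{equation}\label{Ineq}
\alpha\geq-3\nu_1+4\nu_2,\qquad\beta\geq4\nu_1-3\nu_2 .
\end{equation}

Lemma \ref{TopForm}, applied to the first factor, gives a non-zero binary form $\bar P$ of degree $n$ with coefficients in $k[\SL_2]$. One of $r_1,r_2,r_3$ divides $\bar P$ with exact multiplicity $e\leq n/3$. Replacing $P$ by some $\sigma^jP$, we may assume that it is $r_1$. Then for some non-zero $Q\in k[\SL_2]$,
\[
\bar P\equiv r_1^er_2^{n-e}\otimes Q\pmod{r_1^{e+1}},\qquad\sigma\bar P\equiv\pm r_1^{n-e}r_2^e\otimes\sigma Q\pmod{r_2^{e+1}}.
\]
So $(2e-n,\nu)$ is a weight of $P$ for every weight $\nu$ of $Q$, and $(n-2e,\nu')$ is a weight of $\sigma P$ for every weight $\nu'$ of $\sigma Q$. By \eqref{Ineq} we get $\alpha\geq3(n-2e)+4\nu$ and $\beta\geq4(n-2e)-3\nu'$. Hence
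\[
3\alpha+4\beta\geq25(n-2e)+12(\nu-\nu').
\]
As $n-2e\geq\lceil n/3\rceil$, it remains to choose $\nu\geq\nu'$. Lemma \ref{TopForm} maps $Q$ to a non-zero binary form $\bar Q$ of some degree $m$. Let $i$ and $j$ be the multiplicities of $r_2$ and $r_3$ in $\bar Q$, so that $i+j\leq m$. Then $\bar Q$ contains the monomial $r_1^{m-i}r_2^i$ and $\sigma\bar Q$ contains $r_1^jr_2^{m-j}$. We can take $\nu=m-2i$ and $\nu'=2j-m$.
\end{proof}

\begin{corollary}\label{Regular}
Let $f=f(x,y;g)$ be admissible.
\begin{enumerate}[(i)]
\item There is a polynomial $F$ in $\tau$ and the entries of a $2\times2$ matrix such that
\[
f\bigl(\tau^9,\tau^{12};(g,1)\bigr)=F\bigl(\tau,\,g\diag(\tau^4,\tau^{46})\bigr)\qquad\text{for }g\in\SL_2 .
\]
In particular $f(0,0;(g,1))=F(0,0)$ does not depend on $g$.
\item Modulo $x^7$, the Laurent polynomial $f(x,0;\lambda_1(s))$ contains no negative powers of $s$.
\end{enumerate}
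\end{corollary}
\begin{proof}
(i) For $x=\tau^9$ and $y=\tau^{12}$ we have $t=\lambda_1(\tau^{-21})$. With $m=g\diag(\tau^4,\tau^{46})$, the left side is $\sum\tau^{9\alpha+12\beta}P_{\alpha\beta}(\tau^{-25}m,1)$. This is a polynomial in $\tau$ and $m$, because $9\alpha+12\beta\geq25n$ by Proposition \ref{Bound}.

(ii) A negative power of $s$ comes from a weight with $\nu_1<0$, so that $n\geq1$. If the monomial \eqref{Monomial} is $x^iy^0$, then $3i=3\alpha+4\beta-7\nu_1\geq32$.
\end{proof}

\subsection{Lattices}

Let $V\in\Rep G$. For a $k[x,y]$-algebra $C$ put $V_C=V\otimes_{k[x,y]}C$, which is a projective $C[z]$-module. We view $k$ as the algebra $k[x,y]/(x,y)$. A \emph{$C$-lattice} is a finitely generated projective $C[z]$-submodule $L\subset V_C[1/z]$ with $L[1/z]=V_C[1/z]$. We recall the standard facts about the affine Grassmannian. Lattices are stable under base change and tensor products, and $V_C[1/z]/L$ is flat over $C$. The lattices between $z^NV_C$ and $z^{-N}V_C$ are classified by a projective $k[x,y]$-scheme $\Lat_N(V)$. By the flatness,
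\begin{equation}\label{Unique}
L=L_{C'}\cap V_C[1/z]\qquad\text{whenever }C\subset C' .
\end{equation}
So equalities and inclusions of lattices can be checked after an injective base change.

The group $K(C)\subset G(C[z^{\pm1}])$ acts on $V_C[1/z]$. For large $N$ we obtain a morphism
\[
\psi\colon K_{k[x,y]}\to\Lat_N(V)\subset\mathbb{P}^d_{k[x,y]},\qquad g\mapsto gV .
\]
The ring $k[K][x,y]$ is factorial. Hence $\psi=(f_0:\dots:f_d)$ for functions $f_i$ which generate the unit ideal.

\begin{lemma}\label{Plucker}
The functions $f_i$ are admissible.
\end{lemma}
\begin{proof}
We have $h\in G(R[1/xy])$, so $hV=V$ and $\psi(gh)=\psi(g)$ over $xy\neq0$. Thus $f_i(gh)=\epsilon f_i(g)$ for a unit $\epsilon$ of $k[K][x^{\pm1},y^{\pm1}]$. Such a unit is a constant times a monomial in $x$ and $y$. Since $h^3=1$, we have $\epsilon^3=1$, so $\epsilon$ is constant.
\end{proof}

\begin{construction}\label{Functor}
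Let $A$ be $k$ or $k[x,y]/(x^7,y)$. Suppose we are given $A$-lattices $L_V$ for all $V\in\Rep G$ which are functorial, compatible with tensor products, and satisfy:
\begin{itemize}
\item[$(*)$] The lattice $\lambda_1(s)L_V$ over $A[s^{\pm1}]$ extends to an $A[s]$-lattice $\Lambda_V$ whose fiber at $s=x=0$ is $V_k$.
\end{itemize}
By \eqref{Unique}, the $\Lambda_V$ are again functorial and compatible with tensor products. For $v\in V_A[1/z]$ of weight $i$ under $\lambda_1$, give $vs^j$ the degree $j-i$. Then $\lambda_1(s)L_V$ is generated in degree $0$, so $\Lambda_V$ is graded by \eqref{Unique}. The Rees construction for $\Lambda_V/z\Lambda_V$ gives an $R$-linear tensor functor $\phi\colon\Rep G\to\Fil(A)$ with
\[
\omega(V)=L_V/zL_V,\qquad\omega'(V)=\Lambda_V/(s,z)\Lambda_V .
\]
By $(*)$, the reduction of $\omega'$ modulo the maximal ideal of $A$ is the exact functor $V\mapsto V\otimes_Rk$. Since $\omega'$ takes values in finite free modules over the local ring $A$, it is exact. Hence $\phi$ is a filtered fiber functor.
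\end{construction}

\subsection{The Two Functors}

\subsubsection*{The functor over $k$}

Choose $c\in k\setminus\{0,-1\}$. Make $k[\tau]$ a $k[x,y]$-algebra by $x=\tau^9$ and $y=\tau^{12}$, and put
\[
g_0(\tau)=\Bigl(\mat{1}{c}{0}{\tau^{50}}\diag(\tau^{-4},\tau^{-46}),\,1\Bigr)\in K(k[\tau^{\pm1}]).
\]
As $\Lat_N(V)$ is proper, $g_0(\tau)V$ extends to a $k[\tau]$-lattice $\tilde L_V$. Let $L_V$ be its fiber at $\tau=0$. By \eqref{Unique}, the $\tilde L_V$, and hence the $L_V$, are functorial and compatible with tensor products.

To check $(*)$, consider the plane with coordinates $u,v$ and put $\tau=uv$. Over $uv\neq0$ we have the family of lattices $\lambda_1(u^{50})g_0(\tau)V$. Let $F_i$ be the polynomials attached to the $f_i$ by Lemma \ref{Plucker} and Corollary \ref{Regular}(i). The homogeneous coordinates of our family are
\[
F_i\Bigl(uv,\mat{u^{50}}{cu^{50}}{0}{v^{50}}\Bigr)\in k[u,v].
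\]
At the origin they take the values $f_i(0,0;1)$, which are the coordinates of $V_k$. So the family extends to a neighborhood of the origin, with value $V_k$ there. Where $u\neq0$, this extension agrees with $\lambda_1(u^{50})\tilde L_V$ by continuity. Restricting to $v=0$, we see that $\lambda_1(u^{50})L_V$ tends to $V_k$ as $u\to0$. By properness, $\lambda_1(s)L_V$ extends over $s=0$, and its limit must then be $V_k$. This is $(*)$.

\subsubsection*{The functor over $k[x]/(x^7)$}

Let $A=k[x,y]/(x^7,y)$ and $L_V=V_A$. The coordinates of $\lambda_1(s)V_A$ are the $f_i(x,0;\lambda_1(s))$. They lie in $A[s]$ by Corollary \ref{Regular}(ii). By Corollary \ref{Regular}(i), they are congruent modulo $x$ to the constant coordinates of $V_k$. So they generate the unit ideal and define an $A[s]$-point of $\mathbb{P}^d$. This point lies in $\Lat_N(V)$, because $A[s]\to A[s^{\pm1}]$ is injective. Hence $(*)$ holds, and $\omega$ is the forgetful functor.

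\begin{proof}[Proof of Theorem \ref{Counter}]
Let $W=\Sym^3(ke_1\oplus ke_2)$, with $K$ acting through its first factor. The cubic $e_1e_2(e_1+e_2)$ is fixed by $\sigma$. Hence $H$ fixes
\[
\varpi=x^3y^4\,t\bigl(e_1e_2(e_1+e_2)\bigr)=x^6e_1^2e_2+y^8e_1e_2^2\in W\otimes k[x,y].
\]
Let $ke_0$ be the trivial representation, and let $V\subset(ke_0\oplus W)\otimes R[1/z]$ be the free $R$-module spanned by $W$ and $(e_0+\varpi)/z$. For the universal point $g$ of $G$, the vector $g\varpi-\varpi$ is divisible by $z$. So $V\in\Rep G$. The invariant vector $e_0\in V$ defines a morphism $\iota$ from the unit object to $V$.

In both cases $L_V$ is spanned by $W$ and $(e_0+\varpi')/z$ for a non-zero $\varpi'\in W\otimes A$ of positive weight. Over $k[x]/(x^7)$ we have $\varpi'=x^6e_1^2e_2$. Over $k$ we compute
\[
g_0(\tau)\varpi=e_1\,(ce_1+\tau^{50}e_2)\,\bigl((1+c)e_1+\tau^{50}e_2\bigr),
\]
so that $\varpi'=c(1+c)e_1^3$. Therefore $\Lambda_V$ has a basis consisting of a basis of $W$ and $(e_0+\lambda_1(s)\varpi')/z$. In $\Lambda_V/z\Lambda_V$ we have $e_0=-\lambda_1(s)\varpi'$. This is non-zero at $s=1$ and zero at $s=0$. Thus $\omega(\iota)\neq0$ and $\omega'(\iota)=0$, and both persist over every faithfully flat $A$-algebra. So $\omega$ and $\omega'$ are not fpqc-locally isomorphic, and $\phi$ is not fpqc-locally splittable.
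\end{proof}

\begin{remark}\label{DimTwo}
No such example exists over a regular noetherian ring of dimension at most two, by the following standard argument (compare \cite[2.4, 2.5]{Tho}). For flat $G$, the ring $\CO(G)$ is the filtered union of its finitely generated subrepresentations $M$. The double duals $M^{\vee\vee}$ are projective, and they embed into $\CO(G)$ because $\CO(G)$ is flat. So $\CO(G)$ is a filtered union of dualizable representations. By \cite[Proposition 1.4.4]{Hov}, this implies that $G$ has enough dualizable representations. For smooth $G$, Corollary \ref{Torsors} then applies.
\end{remark}

\end{document}
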